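\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\RAT}{\mathit{RAT}_\omega}
\newcommand{\cl}{\mathrm{cl}}

\title{The Accepting Power of $2$-Tape B\"uchi Automata:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Finkel proved that, for each recursive ordinal $\gamma\geq 1$, there are
$\bS_\gamma$-complete and $\bP_\gamma$-complete relations accepted by $2$-tape
B\"uchi automata. His proof is a chain of three simulations, passing through real
time automata with eight counters and then with one. We give a proof by a single
simulation, in which no running time has to be estimated. The same construction
shows that $2$-tape B\"uchi automata and B\"uchi Turing machines have the same Wadge
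degrees.
\end{abstract}

\noindent{\small{\bf Keywords:} infinitary rational relations; $2$-tape B\"uchi
automata; counter machines; Borel hierarchy; complete sets; Wadge degrees.}

\section{Introduction}

Finite automata on infinite words go back to B\"uchi's decision procedure for the
monadic theory of one successor \cite{Buc}. If such an automaton is given two tapes,
with heads that advance independently, it accepts a set of pairs of infinite words.
These sets are the infinitary rational relations, studied by Gire and Nivat
\cite{GN}.

Topology provides a scale on which such devices can be compared. Regular
$\om$-languages lie below the third level of the Borel hierarchy, whereas Turing
machines with a B\"uchi condition accept all effective analytic sets \cite{Sta}.
Simonnet \cite{Sim}, and in a wider setting Lescow and Thomas \cite{LT}, asked where
rational relations stand. Finkel first found non-Borel examples \cite{F03a} and
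examples complete for the third level \cite{F03b}. He then obtained complete
relations at every recursive level \cite{F06b}, and showed that rational relations
have the same Borel and Wadge hierarchies as effective analytic sets
\cite{F06b,F08}.

His proof starts from a counter automaton equivalent to a Turing machine, and has
three stages.
\begin{enumerate}
\item The automaton is made to work in real time, with eight counters. The input is
padded and stored in a queue, the queue is simulated by stacks and the stacks by
counters, and the cost of these simulations is bounded \cite[Section 4]{F06a}.
\item After a second coding, the eight counters are replaced by one
\cite[Section 5]{F06a}.
\item After a third coding, the real time $1$-counter automaton is simulated on two
tapes \cite{F06b}.
\end{enumerate}
The later treatments \cite{F08,F16} also start from the outcome of the first two
stages, and we know of no proof that avoids them.

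We show that both stages can be dropped. Real time is needed above because each
input letter appears only once, and is lost if the simulation is not ready for it.
We repeat the letters instead. The word $x=x(0)x(1)\ldots$ is written on both tapes
as
\[
A\,x(0)\;A^2x(1)\;A^3x(0)\;A^4x(2)\;A^5x(0)\;A^6x(1)\;A^7x(0)\;A^8x(3)\ldots,
\]
where $A^n$ is followed by $x(i)$ if $i$ is the exponent of $2$ in $n$. A counter
machine whose counters hold $c_1,c_2,\ldots$ at time $t$ is represented by a head
standing at block number $\rho^t2^{c_1}3^{c_2}\cdots$, for a suitable odd constant
$\rho$. One step of the machine multiplies this number by a fixed fraction, which
two heads can do by comparing lengths. The block also carries the letter $x(c_1)$,
so the machine can consult any input letter whenever it likes.

Several ingredients are borrowed. Storing counters as exponents of primes, and
updating them by fractions, is due to Minsky \cite{Min} and Conway \cite{Con}; this
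coding is also used in \cite{F06a}. Additional factors that make such a computation
monotone appear, for instance, in \cite{GEHKM}. Blocks of sizes $1,2,3,\ldots$, and
the device of accepting all badly formed pairs, come from \cite{F06b}. What we add is
the repeated input and the simulation that it permits. The main theorem depends on
two textbook results: Kleene's normal form, and the computability of recursive
functions by counter programs.

Sections 2 and 3 contain the definitions and the classical background. The
simulation and the main theorem are in Section 4. Section 5 treats Wadge degrees.

\section{$2$-tape automata and counter machines}

Alphabets are finite. The letters of an $\om$-word are numbered from $0$, so that
$x=x(0)x(1)\ldots$, and $x[n]$ is the prefix of $x$ of length $n$. We write $\lambda$
for the empty word and $V^-$ for the complement of a set $V$ of $\om$-words. A pair of
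$\om$-words is identified with an $\om$-word over the product alphabet.

\begin{definition}
A \emph{$2$-tape B\"uchi automaton} is a finite directed graph whose edges are
labelled by pairs of finite words, with an initial state and a set of accepting
states. It accepts a pair $(u,v)$ of $\om$-words if $(u,v)$ is the componentwise
product of the labels along an infinite path that starts in the initial state and
visits accepting states infinitely often. The set of accepted pairs is an
\emph{infinitary rational relation}, and $\RAT$ is the class of these relations.
\end{definition}

The class $\RAT$ is closed under finite unions and contains the regular
$\om$-languages over product alphabets. A set of pairs of finite words is
\emph{rational} if it is built from finite sets by union, product and star. We may
label an edge by a rational set, since such an edge can be replaced by a finite
automaton for that set whose states are new and non-accepting.

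The machines to be simulated use their first counter as a pointer into the input.

\begin{definition}
An \emph{oracle counter machine} $\mathcal M$ with $k\geq1$ counters over $\Si$ has a
finite set $K$ of states, an initial state $q_0$, a set $F\subseteq K$ of accepting
states, and a set of transitions $(q,b,Z,d,q')$. Here $q,q'\in K$, $b\in\Si$,
$Z\subseteq\{1,\ldots,k\}$ and $d\in\{-1,0,1\}^k$, with $d_i\geq0$ for $i\in Z$.

On input $x\in\Si^\om$, this transition is \emph{enabled} in the configuration
$(q,c)\in K\times\N^k$ if
\[
b=x(c_1)\qquad\text{and}\qquad Z=\{i\mid c_i=0\},
\]
and it leads to $(q',c+d)$. The machine accepts $x$ if some infinite run from
$(q_0,0,\ldots,0)$ visits $F$ infinitely often.
\end{definition}

Recall that every recursive function is computed by a deterministic program that
increments, decrements and tests for zero finitely many counters \cite{Min}. Such
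programs can serve as subroutines of an oracle counter machine.

\section{Borel hierarchy}

The space $\Si^\om$ carries the Cantor topology. Its open sets form the class
$\bS_1$. The class $\bP_\gamma$ consists of the complements of $\bS_\gamma$ sets.
For a countable ordinal $\gamma\geq2$, the class $\bS_\gamma$ consists of the
countable unions of sets from $\bigcup_{\beta<\gamma}\bP_\beta$. All these classes
are closed under finite unions and continuous preimages, and all except $\bP_1$
contain the open sets \cite{Kec}.

A set $E$ \emph{reduces} to a set $V$ if $E=f^{-1}(V)$ for some continuous map $f$.
A member of a class is \emph{complete} for the class if every member reduces to it.

The (lightface) class $\Si^1_1$ of \emph{effective analytic sets} consists of the
projections of arithmetical sets. These are exactly the $\om$-languages of B\"uchi
Turing machines \cite{Sta}, and they include the infinitary rational relations.
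Kleene's normal form \cite{Rog,Mos} states that for each $\Si^1_1$ set
$L\subseteq\Si^\om$ there is a recursive set $D\subseteq\Si^\star\times\N^\star$ with
\[
x\in L\iff\exists z\in\N^\om\ \forall n\geq1\ \ (x[n],z[n])\in D .
\]

The next two lemmas are standard, and the earlier proof also starts from facts of
this kind \cite[Sections 3 and 4]{F06a}. We include proofs for completeness.

\begin{lemma}\label{machine}
Every $\Si^1_1$ set $L\subseteq\Si^\om$ is the language of an oracle counter machine.
\end{lemma}

\begin{proof}
Take $D$ as above. The machine works in stages $n=0,1,\ldots$, and begins stage $n$
with $n$ in its first counter and a code of $(x[n],z[n])$ in its second; the code of
$(\lambda,\lambda)$ is $0$. It reads $x(n)$, and guesses $z(n)$ by incrementing a
third counter any number of times. A subroutine then updates the code, decides
whether $(x[n+1],z[n+1])\in D$, and clears the auxiliary counters. If the answer is
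no, the machine stops. Otherwise it increments the first counter, passes through its
only accepting state, and begins the next stage. Some run completes all stages
exactly when $x\in L$.\qed
\end{proof}

\begin{lemma}\label{complete}
For each recursive ordinal $\gamma\geq1$, the class $\Si^1_1$ contains a
$\bP_\gamma$-complete and a $\bS_\gamma$-complete subset of $\{0,1\}^\om$.
\end{lemma}

\begin{proof}
List the ordinals below $\gamma$ as $\beta_0,\beta_1,\ldots$, each infinitely often,
so that the relations $\beta_m<\beta_n$ and $\beta_n=0$ are recursive. Use a recursive
pairing function to view $x\in\{0,1\}^\om$ as a sequence $(x_n)_{n\in\N}$ of
$\om$-words. Put
\[
H_0=\{x\mid x(0)=1\},\qquad
H_\beta=\{x\mid x_n\notin H_{\beta_n}\text{ whenever }\beta_n<\beta\}
\quad(1\leq\beta\leq\gamma).
\]
Let $\bP_0$ denote the clopen sets. Then $H_\beta$ is $\bP_\beta$-complete, by
induction on $\beta$. Membership in $\bP_\beta$ and the case $\beta=0$ are clear. If
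$\beta\geq1$ and $E\in\bP_\beta$, write $E^-=\bigcup_{\beta_n<\beta}E_n$ with
$E_n\in\bP_{\beta_n}$, taking some $E_n$ empty if necessary. Let $f_n$ reduce $E_n$
to $H_{\beta_n}$ when $\beta_n<\beta$, and let $f_n$ be constant otherwise. Then
$(f_n)_{n\in\N}$ reduces $E$ to $H_\beta$.

The sequences $(n_1,\ldots,n_l)$ with $\beta_{n_1}>\cdots>\beta_{n_l}$ form a
recursive well-founded tree. Given $x$, consider labellings of this tree by $0$ and
$1$ such that a leaf $(n_1,\ldots,n_l)$ has the label
$(\cdots(x_{n_1})\cdots)_{n_l}(0)$, and any other node has the label $1$ iff all its
children have the label $0$. This condition is arithmetical. By well-founded
induction there is exactly one such labelling, and its root label is $1$ iff
$x\in H_\gamma$. Asking for a labelling with root label $1$, or with root label $0$,
gives $\Si^1_1$ definitions of $H_\gamma$ and of the $\bS_\gamma$-complete set
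$H_\gamma^-$.\qed
\end{proof}

\section{Topology and infinitary rational relations}

Fix a $\Si^1_1$ set $L\subseteq\Si^\om$ and an oracle counter machine $\mathcal M$ for
$L$, with $k$ counters. Let $p_1=2,p_2,\ldots,p_k$ be the first $k$ primes, and put
\[
P=p_1\cdots p_k,\qquad \rho=P+1 .
\]
No $p_i$ divides $\rho$; in particular $\rho$ is odd.

We begin with the coding. Let $\Ga=\Si\cup\{A\}$, where $A$ is a new letter. A
\emph{block} is a word $A^nb$ with $b\in\Si$; it has \emph{size} $n$ and \emph{label}
$b$. Let $B=A^\star\Si$ be the set of blocks. For a sequence $y=(y(n))_{n\geq1}$ of
letters of $\Si$, put
\[
w_y=A\,y(1)\;A^2y(2)\;A^3y(3)\ldots
\]
The set of \emph{codes} is
\[
C=\{(w_y,w_y)\mid y(mn)=y(n)\text{ for all }n\geq1\text{ and all odd }m\leq\rho\}.
\]
The positions of the labels in $w_y$ do not depend on $y$. Hence $C$ is closed, and
the decoding map
\[
\pi(w_y,w_y)=y(1)\,y(2)\,y(4)\,y(8)\ldots
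\]
extends to a continuous map $\pi:\Ga^\om\times\Ga^\om\to\Si^\om$: read the first tape
at the relevant positions, and replace any $A$ found there by a fixed letter of $\Si$.

In the other direction, for $x\in\Si^\om$ let $g(x)=(w_y,w_y)$, where $y(n)=x(i)$ if
$i$ is the exponent of $2$ in $n$. The map $g$ is continuous, and
\begin{equation}\label{section}
g(x)\in C,\qquad \pi(g(x))=x .
\end{equation}

\begin{lemma}\label{simulation}
There is a relation $R_1\in\RAT$ such that $R_1\cap C=\pi^{-1}(L)\cap C$.
\end{lemma}

\begin{proof}
For a transition $\delta=(q,b,Z,d,q')$ of $\mathcal M$, put
$r=\rho\,p_1^{d_1}\cdots p_k^{d_k}$. Then $r\geq\rho/P>1$. Say that an integer
$n\geq1$ \emph{fits} $\delta$ if $Z=\{i\mid p_i\nmid n\}$. In that case $rn$ is an
integer, because $d_i=-1$ implies $i\notin Z$. Let
\[
S_\delta=\bigcup_{n\text{ fits }\delta}\{A^nb\}\times B^\star A^{rn-1}\Si .
\]
Thus one head reads a block of size $n$ and label $b$, while the other advances to
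the end of a block of size $rn-1$. Whether $n$ fits $\delta$ depends only on $n$
modulo $P$, and $rP$ is an integer. So $S_\delta$ is rational: it is the union, over
the $e\in\{1,\ldots,P\}$ that fit $\delta$, of the sets
\[
(\{\lambda\}\times B^\star)\cdot(A^P,A^{rP})^\star\cdot(\{A^eb\}\times A^{re-1}\Si).
\]

Let $R_1$ be accepted by the following automaton $\mathcal T$. Its states are the
pairs $(q,j)\in K\times\{1,2\}$; in state $(q,j)$ we call head $j$ \emph{active} and
the other head \emph{passive}. The initial state is $(q_0,1)$, and the accepting
states are those of $F\times\{1,2\}$. Each transition $\delta$ from $q$ to $q'$ gives
two edges. One goes from $(q,1)$ to $(q',2)$ and is labelled by $S_\delta$. The other
goes from $(q,2)$ to $(q',1)$ and is labelled by $S_\delta$ with its coordinates
exchanged.

Run $\mathcal T$ on a code $(w_y,w_y)\in C$, and let $x=\pi(w_y,w_y)$. We say that
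$\mathcal T$ \emph{represents} the configuration $(q,c)$ at time $t$ if its state is
$(q,1)$ or $(q,2)$, its active head is at the start of the block of size
\[
n=\rho^t\,p_1^{c_1}\cdots p_k^{c_k},
\]
and its passive head is at the start of a block of size at most $n$. Initially
$\mathcal T$ represents $(q_0,0,\ldots,0)$ at time $0$.

Suppose that $\mathcal T$ represents $(q,c)$ at time $t$. Since $n/2^{c_1}$ is a
product of odd numbers at most $\rho$, we have
\[
y(n)=y(2^{c_1})=x(c_1),\qquad\text{and also}\qquad
\{i\mid p_i\nmid n\}=\{i\mid c_i=0\}.
\]
Hence $\delta=(q,b,Z,d,q')$ is enabled in $(q,c)$ iff $y(n)=b$ and $n$ fits $\delta$.
If $\delta$ is not enabled, its edge therefore cannot be taken. If it is enabled, then
\[
rn=\rho^{t+1}p_1^{c_1+d_1}\cdots p_k^{c_k+d_k}\geq n+1,
\]
so the passive head has not yet entered the unique block of size $rn-1$, and the edge
can be taken. This brings the passive head to the start of block $rn$ and the active
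head to the start of block $n+1\leq rn$, and it exchanges their roles. Now
$\mathcal T$ represents $(q',c+d)$ at time $t+1$.

By induction, the paths of $\mathcal T$ on $(w_y,w_y)$ correspond step by step to the
runs of $\mathcal M$ on $x$, with the same states of $K$. Every edge advances both
heads, so an infinite path reads both words entirely. Thus $(w_y,w_y)\in R_1$ iff
$x\in L$.\qed
\end{proof}

\begin{lemma}\label{errors}
The complement $C^-$ of $C$ in $\Ga^\om\times\Ga^\om$ belongs to $\RAT$.
\end{lemma}

\begin{proof}
Consider the following conditions on a pair $(u,v)$.
\begin{enumerate}
\item $u\neq v$, or $u\notin A\,\Si\,B^\om$.
\item For some $n\geq1$, the $n$-th block of $u$ has size $i$ and the $(n+1)$-st
block of $v$ has a size other than $i+1$.
\item For some odd $m\leq\rho$ and some $n$, a block of size $n$ in $u$ and a block
of size $mn$ in $v$ have different labels.
\end{enumerate}
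No code satisfies any of them. Conversely, if (1) and (2) fail then $u=v=w_y$ for
some $y$, and if (3) also fails then $(u,v)\in C$.

Condition (1) defines a regular $\om$-language over $\Ga\times\Ga$. Conditions (2)
and (3) say that $(u,v)$ begins with a pair from, respectively, the rational sets
\begin{gather*}
(B\times B)^\star\cdot(\{\lambda\}\times B)\cdot(A,A)^\star\cdot
\bigl((A^\star\Si\times\Si)\cup(\Si\times A^2A^\star\Si)\bigr),\\
\bigcup_{m\leq\rho,\ m\text{ odd}}(B^\star\times B^\star)\cdot(A,A^m)^\star\cdot
\{(b,b')\in\Si\times\Si\mid b\neq b'\}.
\end{gather*}
So $C^-$ is a union of three members of $\RAT$.\qed
\end{proof}

By these two lemmas and (\ref{section}), the relation $R=C^-\cup R_1$ belongs to
$\RAT$ and satisfies
\begin{equation}\label{key}
R=C^-\cup\pi^{-1}(L),\qquad L=g^{-1}(R).
\end{equation}
The main theorem follows at once.

\begin{theorem}[Finkel \cite{F06b}]\label{main}
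Let $1\leq\gamma<\om_1^{\mathrm{CK}}$, that is, let $\gamma$ be a nonzero recursive
ordinal. Then $\RAT$ contains a $\bS_\gamma$-complete relation and a
$\bP_\gamma$-complete relation.
\end{theorem}

\begin{proof}
Let $\Lambda$ be $\bS_\gamma$ or $\bP_\gamma$, and suppose first that
$\Lambda\neq\bP_1$. By Lemma~\ref{complete} we may take $L$ to be $\Lambda$-complete.
Since $C^-$ is open and $\pi$ is continuous, the first equation of (\ref{key}) gives
$R\in\Lambda$. The second shows that $L$ reduces to $R$. So $R$ is $\Lambda$-complete.

For $\bP_1$, take the singleton $\{(0^\om,0^\om)\}$ over the alphabet $\{0,1\}$. A
closed set $E$ reduces to it by writing $(0,0)$ while the input read so far has an
extension in $E$, and $(1,1)$ afterwards.\qed
\end{proof}

\begin{remark}
For an arbitrary $\Si^1_1$ set $L$, the equations (\ref{key}) show that $L$ and $R$
belong to the same classes $\bS_\gamma$ and $\bP_\gamma$ for all countable
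$\gamma\geq2$, recursive or not. Hence $\RAT$ and $\Si^1_1$ have the same Borel ranks.
By the theorem of Kechris, Marker and Sami on $\Si^1_1$ sets \cite{KMS}, the supremum
of these ranks is their ordinal $\gamma^1_2$, which exceeds $\om_1^{\mathrm{CK}}$.
\end{remark}

\section{Concluding remarks}

Two sets are \emph{Wadge equivalent} if each reduces to the other. The equality of
the Wadge hierarchies of $\RAT$ and $\Si^1_1$, stated in \cite{F06b} and proved in
\cite{F08}, also follows from (\ref{key}). The argument below is not needed for
Theorem~\ref{main}. It adapts Finkel's way of absorbing an open set of errors, see
\cite{F06a}, and \cite{F13,F17} for non-Borel sets. It uses neither determinacy nor a
distinction between self-dual and non-self-dual sets.

Let $\mathcal B$ be the class of finite Boolean combinations of open sets. We use the
classical fact that each member of $\mathcal B$ is Wadge equivalent to a regular
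$\om$-language \cite{Wad,Wag,Sel}. The next lemma, also classical, is proved with
Hausdorff's iterated boundaries.

\begin{lemma}\label{hard}
If $V\subseteq\Si^\om$ is not in $\mathcal B$, then every $E\in\mathcal B$ reduces to
$V$.
\end{lemma}

\begin{proof}
Put $X_0=\Si^\om$ and $X_{j+1}=\cl(X_j\cap V)\cap\cl(X_j-V)$. The set
$V\cap(X_j-X_{j+1})$ equals $X_j-\cl(X_j-V)$, which is in $\mathcal B$. As
$V\notin\mathcal B$, no $X_j$ is empty. Every prefix of a point of $X_{j+1}$ extends
both to a point of $X_j\cap V$ and to a point of $X_j-V$.

Let $E$ be a Boolean combination of open sets $U_1,\ldots,U_m$. While reading $z$,
guess whether $z\in E$ by assuming that $z$ lies in just those $U_i$ that contain all
extensions of the prefix read so far. The guess changes at most $m$ times and is
eventually right. Start writing, one letter per step, a point of $X_m$ whose
membership in $V$ agrees with the initial guess. At the $i$-th change, switch to a
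point of $X_{m-i}$ that extends the output so far and agrees with the new guess. The
output is the last point chosen, so it lies in $V$ iff $z\in E$.\qed
\end{proof}

\begin{theorem}
Every $\Si^1_1$ set $L\subseteq\Si^\om$ is Wadge equivalent to a member of $\RAT$.
Hence $2$-tape B\"uchi automata and B\"uchi Turing machines have the same Wadge
degrees.
\end{theorem}

\begin{proof}
If $L\in\mathcal B$, take $L'\times\{0\}^\om$ with $L'$ regular and equivalent to $L$.
Otherwise take $R$ as in (\ref{key}); we have to reduce $R$ to $L$. For a set $V$ and
a finite word $s$, write $V_s=\{x\mid sx\in V\}$.

For a prefix $w$ of the input $z\in(\Ga\times\Ga)^\om$, let $s(w)$ be the longest
word of length at most $|w|$ that is a prefix of $\pi(z')$ for every $z'$ extending
$w$. These words increase with $w$ and converge to $\pi(z)$. Extend the output to
$s(w)$ as long as $w$ has an extension in $C$ and $L_{s(w)}\notin\mathcal B$. This
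test succeeds for $w=\lambda$. If it never fails, then $z\in C$ because $C$ is
closed, and the output $\pi(z)$ lies in $L$ iff $z\in R$.

Suppose that it first fails at $w$, and let $s$ be the output so far, so that
$L_s\notin\mathcal B$. By (\ref{key}), either $R_w$ is the whole space, or
$L_{s(w)}\in\mathcal B$ and $R_w$ is the union of an open set and a continuous
preimage of $L_{s(w)}$. In both cases $R_w\in\mathcal B$. Continue with a reduction of
$R_w$ to $L_s$, which exists by Lemma~\ref{hard}.\qed
\end{proof}

The simulation uses the two heads in an essential way. It does not give a new proof
of the corresponding theorem of \cite{F06a} for $1$-counter automata.

\end{document}
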